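\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}

\title{A Short Proof of Sills' Bijection Between Gordon Partitions\\
and Rogers-Selberg Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sills constructed a bijection from the partitions in the modulus $7$ case of
Gordon's theorem onto partitions generated by the Rogers-Selberg series. We
reprove his theorem, for the same map, by showing that once a staircase is
subtracted the map merely splits a sorted list in two. Its inverse is therefore
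a merge. Sills' companion results for the third Rogers-Selberg identity and for
the modulus $6$ follow in a few lines.
\end{abstract}

\section{Introduction}

Each of the Rogers-Ramanujan identities has a series side which visibly
generates partitions with a difference condition. The same cannot be said of
their modulus $7$ relatives, which were found by
L.J.~Rogers~\cite{rogers1894,rogers1917} and later by
A.~Selberg~\cite{selberg}. Write $(a;q)_j=\prod_{h=0}^{j-1}(1-aq^h)$, where
$j=\infty$ is allowed, and let $\Pi_i$ be the product of $1/(1-q^n)$ over all
positive $n\not\equiv0,\pm i\pmod 7$.

\begin{thm}[The Rogers-Selberg Identities]
\begin{align}
\sum_{d=0}^\infty\frac{q^{2d^2+2d}(-q^{2d+2};q)_\infty}{(q^2;q^2)_d}&=\Pi_1,
   \label{rs1}\\
\sum_{d=0}^\infty\frac{q^{2d^2+2d}(-q^{2d+1};q)_\infty}{(q^2;q^2)_d}&=\Pi_2,
   \label{rs2}\\
\sum_{d=0}^\infty\frac{q^{2d^2}(-q^{2d+1};q)_\infty}{(q^2;q^2)_d}&=\Pi_3.
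   \label{rs3}
\end{align}
\end{thm}

The difference conditions which belong to these products come from the case
$k=3$ of a theorem of Basil Gordon~\cite{gordon}.

\begin{thm}[Gordon's theorem, modulus $7$]
For $i=1,2,3$, let $\G_i$ be the set of partitions with fewer than $i$ ones in
which, for every $j$, at most two parts lie in $\{j,j+1\}$. The generating
function of $\G_i$ is $\Pi_i$.
\end{thm}

George Andrews~\cite{andrews} read the series in~\eqref{rs2} as the generating
function of a quite different set of partitions, $\A_2$. Andrew
Sills~\cite{sills} read the other two series in the same way, obtaining sets
$\A_1$ and $\A_3$ (all three are defined in \S\ref{defs}). The main theorem
of~\cite{sills} is that a certain explicit map $f$ carries $\G_1$ bijectively
onto $\A_1$, and $\G_2$ bijectively onto $\A_2$. Its proof there encodes $\pi$
and $f(\pi)$ in a matrix, recovers the rows of the matrix in succession by an
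extremal formula, and then passes from $\G_1$ to $\G_2$ by a further argument.

The closest later work known to us is that of Y.C.~K{\i}l{\i}\c{c}~\cite{kilic}.
He splits the members of $\G_i$ into singletons and pairs, and moves these past
one another until a base partition is reached; the case $i=2$ has its own base
partition and its own moves. This yields double series which become those
in~\eqref{rs1}--\eqref{rs3} when one index is summed. He does not treat $f$.
Bijections by moves for Gordon's partitions with general modulus are given by
Warnaar~\cite{warnaar} and by Dousse, Jouhet and Konan~\cite{djk}.

Our aim here is a proof of Sills' theorem that needs no matrix, no moves and no
induction. We show that $\G_2$ and $\A_2$ are each parametrized by an arbitrary
pair of nonincreasing sequences of nonnegative integers, and that $f$ leaves
the pair unchanged. The argument uses only the definitions; neither of the
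theorems above enters into it.

The device of subtracting a staircase and reordering what remains is not ours.
It is the heart of Bressoud's proof of Schur's theorem~\cite{bressoud1980}, and
it has been used often since, e.g.\ in~\cite{ag,kr,ls}. Moreover,
K{\i}l{\i}\c{c} remarks at the end of~\cite{kilic}, without details, that his
series can be constructed by removing and adding a staircase.
Lemma~\ref{Glemma} below is one way to carry out that remark. What we add is the
observation that Sills' map is exactly this construction, which makes its
bijectivity immediate.

\section{Definitions}\label{defs}

\subsection{Standard Notation}
We write a partition as $\pi=\{\pi_1,\pi_2,\dots\}$, largest part first. Its
weight $|\pi|$ is the sum of its parts, $\ell(\pi)$ is the number of its parts,
and $m_j(\pi)$ is the number of its parts equal to $j$.

\subsection{Special Notation}
A partition belongs to $\A_2$ if, for some $d\geqq0$, it consists of
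\begin{itemize}
\item at least two copies of each of $2,4,\dots,2d$, and
\item some distinct parts greater than $2d$, possibly none.
\end{itemize}
It belongs to $\A_1$ if, in addition, $2d+1$ is not a part. A partition belongs
to $\A_3$ if, for some $d\geqq0$, each of $1,3,\dots,2d-1$ occurs exactly twice
and no part greater than $2d$ is repeated. In each case the partition determines
$d$, and the term of index $d$ in the corresponding Rogers-Selberg series
generates the partitions with that value of $d$.

No part of a partition $\pi\in\G_2$ occurs more than twice. Call a part a
\emph{singleton} if it occurs once and a \emph{pair} if it occurs twice. As
in~\cite{sills}, let $R_1>\dots>R_d$ be the pairs of $\pi$, and put $R_0=\infty$
and $R_{d+1}=0$. For $0\leqq i\leqq d$, let $\pi^{(i)}$ consist of the singletons
lying between $R_{i+1}$ and $R_i$.

Two further notions are needed. The \emph{level} of a part $b$ of $\pi$ is
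\[
  b-(\text{the number of parts of $\pi$ that are at most $b$, counted with
  multiplicity}).
\]
A \emph{code} is an ordered pair $(x,y)$ of integer sequences
\[
  x_1\geqq\dots\geqq x_s\geqq0,\qquad y_1\geqq\dots\geqq y_d\geqq0,
\]
of any lengths $s,d\geqq0$. Zeros count as entries, and we set $y_{d+1}=0$ by
convention.

\section{The Bijection}

\subsection{Mapping $\G_1$ onto $\A_1$ and $\G_2$ onto $\A_2$}

\begin{defn}[Sills]\label{fdef}
For $\pi\in\G_2$, the partition $f(\pi)$ consists of
\begin{itemize}
\item a part $p+2i$ for each part $p$ of $\pi^{(i)}$, where $0\leqq i\leqq d$, and
\item $R_i-R_{i+1}-\ell(\pi^{(i)})$ copies of $2i$, where $1\leqq i\leqq d$.
\end{itemize}
\end{defn}

We first attach a code to each member of $\G_2$ and to each member of $\A_2$.

\begin{lem}\label{Glemma}
For $\pi\in\G_2$, let $x$ list the levels of the singletons and let $y$ list the
levels of the pairs, in each case starting from the largest part. Then
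$\pi\mapsto(x,y)$ is a bijection from $\G_2$ onto the set of codes, and
$\pi\in\G_1$ if and only if $x$ has no zero entry.
\end{lem}

\begin{proof}
Record a partition by its different parts $b_1,\dots,b_t$, largest first, and
their multiplicities $w_1,\dots,w_t$. The members of $\G_2$ are exactly the
integer lists with all $w_k\in\{1,2\}$ such that
\[
  b_t\geqq w_t,\qquad
  b_k-b_{k+1}\geqq
  \begin{cases}1&\text{if $w_k=w_{k+1}=1$,}\\ 2&\text{otherwise.}\end{cases}
\]
Make the invertible substitution $z_k=b_k-(w_k+\dots+w_t)$, so that $z_k$ is the
level of $b_k$. Since $z_k-z_{k+1}=b_k-b_{k+1}-w_k$, the conditions become
\begin{equation}\label{sorted}
  z_1\geqq\dots\geqq z_t\geqq0,\qquad
  z_k>z_{k+1}\ \text{ whenever }\ (w_k,w_{k+1})=(1,2).
\end{equation}
In words, the levels are sorted, and among equal levels the pairs come before the
singletons. The two sequences of any code can be merged into such a list in
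exactly one way, so the map is a bijection. Finally, $b_t=z_t+w_t$ equals $1$ just
when the list ends with a singleton of level $0$. By~\eqref{sorted}, this happens
just when $x$ has a zero entry.
\end{proof}

\begin{lem}\label{Alemma}
To a code $(x,y)$ assign the partition $\lambda$ consisting of
\begin{itemize}
\item the parts $x_j+(s-j+1)+2d$, where $1\leqq j\leqq s$, and
\item $y_i-y_{i+1}+2$ copies of $2i$, where $1\leqq i\leqq d$.
\end{itemize}
This is a bijection from the set of codes onto $\A_2$, and $\lambda\in\A_1$ if
and only if $x$ has no zero entry.
\end{lem}

\begin{proof}
Fix $s$ and $d$. As $x$ varies, the first item runs once through all sets of $s$
integers greater than $2d$, and the set contains $2d+1$ just when $x$ has a zero
entry. As $y$ varies, the differences $y_i-y_{i+1}$ run once through all
$d$-tuples of nonnegative integers. Now compare with the definitions of $\A_2$
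and $\A_1$.
\end{proof}

\begin{thm}[Sills]\label{main}
The map $f$ is a weight-preserving bijection from $\G_2$ onto $\A_2$, and it
carries $\G_1$ onto $\A_1$.
\end{thm}

\begin{proof}
Let $\pi\in\G_2$ have code $(x,y)$. If the $j$th largest singleton $p$ lies in
$\pi^{(i)}$, then the parts of $\pi$ that are at most $p$ comprise $s-j+1$
singletons and $d-i$ pairs. Hence
\[
  p+2i=x_j+(s-j+1)+2d .
\]
For $1\leqq i\leqq d$, exactly $\ell(\pi^{(i)})+2$ parts of $\pi$ lie in the
interval $(R_{i+1},R_i]$. Hence
\[
  R_i-R_{i+1}-\ell(\pi^{(i)})=y_i-y_{i+1}+2 .
\]
These two equations say that $f$ is the bijection of Lemma~\ref{Glemma} followed
by that of Lemma~\ref{Alemma}. So $f$ is a bijection from $\G_2$ onto $\A_2$, and
by the last clause of each lemma it carries $\G_1$ onto $\A_1$. As for the weight,
Definition~\ref{fdef} gives
\[
  |f(\pi)|=\sum_{i=0}^d|\pi^{(i)}|+\sum_{i=1}^d2i(R_i-R_{i+1})
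          =\sum_{i=0}^d|\pi^{(i)}|+2\sum_{i=1}^dR_i=|\pi|.\qedhere
\]
\end{proof}

\begin{exmp}
We invert $f$ on the example of~\cite{sills}. Let $\lambda$ have the distinct parts
$40$, $37$, $36$, $22$, $21$, $19$, $17$, $16$, $14$, $10$, and let $2,4,6,8$ occur
$3,5,4,3$ times respectively. Then $s=10$ and $d=4$, and Lemma~\ref{Alemma} gives
\[
  x=(22,20,20,7,7,6,5,5,4,1),\qquad y=(7,6,3,1).
\]
Merge the two sequences, placing the entries of $y$ (in bold) first in a tie, and
add back the staircase:
\[
\begin{array}{r|rrrrrrrrrrrrrr}
z_k&22&20&20&\mathbf{7}&7&7&\mathbf{6}&6&5&5&4&\mathbf{3}&\mathbf{1}&1\\
w_k+\dots+w_t&18&17&16&15&13&12&11&9&8&7&6&5&3&1\\ \hline
b_k&40&37&36&\mathbf{22}&20&19&\mathbf{17}&15&13&12&10&\mathbf{8}&\mathbf{4}&2
\end{array}
\]
The bottom row, with each bold entry taken twice, is $f^{-1}(\lambda)$.
\end{exmp}

\subsection{The Third Rogers-Selberg Identity}
For completeness we repeat the short deduction by which Sills handles $\G_3$.
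Let $g$ add $1$ to every part of a partition. For $\lambda\in\A_1$, let
$h(\lambda)$ be obtained by subtracting $1$ from every part greater than $2d$ and
from two copies of each of $2,4,\dots,2d$.

\begin{cor}[Sills]
The map $h\circ f\circ g$ is a weight-preserving bijection from $\G_3$ onto $\A_3$.
\end{cor}

\begin{proof}
By the definitions of the sets, $g:\G_3\to\G_1$ and $h:\A_1\to\A_3$ are
bijections, and Theorem~\ref{main} supplies the middle one. If $g(\pi)$ has $s$
singletons and $d$ pairs, then $g$ has raised the weight by $s+2d$, and $h$ lowers
the weight of $f(g(\pi))$ by the same amount.
\end{proof}

\section{The Modulus 6 Case}

Let $\B_1$ and $\T$ be the sets of partitions in $\G_1$ and in $\A_1$,
respectively, that have no two parts differing by exactly $1$. The set $\B_1$ is
the one which occurs in the case $k=3$, $i=1$ of Bressoud's theorem for even
moduli~\cite{bressoud1979}. The two results about it in~\cite{sills} also have
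short proofs.

\begin{thm}[Sills]
The map $f$ carries $\B_1$ bijectively onto $\T$.
\end{thm}

\begin{proof}
Two parts of $\pi\in\G_1$ differ by $1$ just when they are neighboring singletons
of equal level. By~\eqref{sorted}, such parts exist just when $x$ has a repeated
entry. In $\lambda\in\A_1$ the parts up to $2d$ are even and the others are at
least $2d+2$, so two parts can differ by $1$ only if both exceed $2d$. By
Lemma~\ref{Alemma}, this too happens just when $x$ has a repeated entry.
\end{proof}

The next result is proved in~\cite{sills} by solving two systems of
$q$-difference equations. We use instead the $q$-binomial theorem and Euler's
identity~\cite[Thm.~2.1 and Cor.~2.2]{top},
\begin{equation}\label{euler}
  \sum_{n=0}^\infty\frac{(a;q)_n u^n}{(q;q)_n}=\frac{(au;q)_\infty}{(u;q)_\infty},
  \qquad
  \sum_{n=0}^\infty\frac{q^{n(n-1)/2}u^n}{(q;q)_n}=(-u;q)_\infty .
\end{equation}

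\begin{thm}[Sills]
\begin{equation}\label{mod6}
  \sum_{\lambda\in\T}q^{|\lambda|}
  =\sum_{d=0}^\infty
   \frac{q^{2d^2+2d}(q;q^2)_d(-q^{2d+2};q)_\infty}{(q^2;q^2)_d}.
\end{equation}
\end{thm}

\begin{proof}
Since $(q^2u^2;q^2)_\infty=(qu;q)_\infty(-qu;q)_\infty$, the
formulas~\eqref{euler} give
\[
  \sum_{d,s\geqq0}\frac{q^{d+s(s+1)/2}\,u^{2d+s}}{(q^2;q^2)_d(q;q)_s}
  =\frac{(-qu;q)_\infty}{(qu^2;q^2)_\infty}
  =\frac{(q^2u^2;q^2)_\infty}{(qu^2;q^2)_\infty(qu;q)_\infty}
  =\sum_{d,s\geqq0}\frac{(q;q^2)_d\,q^{d+s}\,u^{2d+s}}{(q^2;q^2)_d(q;q)_s}.
\]
Restore the staircase, that is, replace each $u^N$ by $q^{N(N+1)/2}$. The result is
\[
  \sum_{d=0}^\infty\frac{q^{2d^2+2d}}{(q^2;q^2)_d}
     \sum_{s=0}^\infty\frac{q^{s(2d+2)+s(s-1)}}{(q;q)_s}
  =\sum_{d=0}^\infty\frac{q^{2d^2+2d}(q;q^2)_d}{(q^2;q^2)_d}
     \sum_{s=0}^\infty\frac{q^{s(2d+2)+s(s-1)/2}}{(q;q)_s}.
\]
On the left, the inner sum generates partitions into parts at least $2d+2$ with
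differences at least $2$, so the whole generates $\T$. On the right, the inner
sum is $(-q^{2d+2};q)_\infty$ by~\eqref{euler}.
\end{proof}

\section{Discussion}

Besides shortening the proof, the code shows what $f$ does to the largest part.
Let $\pi\in\G_2$ be nonempty and let $\lambda=f(\pi)$. Then $\pi_1$ is $s+2d$ plus
the largest entry of the code. By Lemma~\ref{Alemma}, $\lambda_1=s+2d+x_1$ if $s>0$,
and $\ell(\lambda)=s+2d+y_1$ if $d>0$. Also $\lambda_1\leqq\ell(\lambda)$ if $s=0$,
and $\ell(\lambda)\leqq\lambda_1$ if $d=0$. Therefore
\[
  \pi_1=\max\{\lambda_1,\ell(\lambda)\}.
\]
Thus Theorem~\ref{main} has a finite form: for $i=1,2$, the members of $\G_i$ with
no part greater than $N$ correspond to the members of $\A_i$ whose Ferrers diagrams
fit in an $N\times N$ square.

Sills asks whether $f$ has an analog for the modulus $9$, where two consecutive
integers may together occur three times. The present argument does not answer
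this, because levels need no longer be sorted: in $\{5,5,4\}$ the part $5$ has
level $2$ while the part $4$ has level $3$.

\end{document}
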